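# A short proof that uniformity norms are equivalent to their weak versions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos and Kanellopoulos proved that a function dominated by a pseudorandom majorant has small Gowers norm (or box norm) whenever it has small weak norm (or cut norm). We give a shorter proof, in which a pointwise inequality replaces the concentration estimates for dual functions of the majorant. The proof also lowers their hypothesis from $U^{2s}$ to $U^{s+1}$, and we show that $U^s$ does not suffice. We deduce their relative inverse theorem and their decomposition theorems.

## 1. Introduction

### Notation

Functions are real-valued, $\mathbb E$ is the uniform average, and $\langle f,g\rangle=\mathbb E fg$. A function $b$ is *1-bounded* if $|b|\le1$. Fix $s\ge2$ and put $m=2^s$. We treat two settings together.

* **Additive setting.** $Z$ is a finite abelian group and $H=Z^s$.
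* **Box setting.** $Z=V^s$ for a nonempty finite set $V$, which we identify with a cyclic group. Here $H=H_1\times\dots\times H_s$, where $H_i\le Z$ is the $i$-th coordinate axis.

For functions $f_\omega$ on $Z$, indexed by the vertices $\omega\in\{0,1\}^s$, put
$$\Lambda(f_\omega)=\mathbb E_{x\in Z,\,h\in H}\prod_\omega f_\omega(x+\omega\cdot h),\qquad \|f\|=\Lambda(f,\dots,f)^{1/m}.$$
Let $\|f\|_w$ be the maximum of $\Lambda$ when $f_0=f$ and all other inputs are 1-bounded. In the additive setting, $\|\cdot\|$ and $\|\cdot\|_w$ are the Gowers norm $U^s$ and the weak norm $w^s$. In the box setting they are the box norm and the cut norm. For even $\ell$, the $\ell$-box norm is defined by
$$\|f\|_{\square_\ell}^{\ell^s}=\mathbb E_{x\in V^{s\times \ell}}\prod_{j\in[\ell]^s}f(x_{1j_1},\dots,x_{sj_s}).$$

We use the standard facts that $U^k$ (for $k\ge2$) and $\square_\ell$ are norms and satisfy the *Gowers–Cauchy–Schwarz inequality* (GCS). It says that if the factors in the defining average are different functions, then the average is at most the product of their norms in absolute value. See [TV, §11.1] and [DKK, Proposition 2.1].

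Taking some factors equal to $1$ shows that these norms increase with $k$ and $\ell$, and that $|\mathbb Ef|\le\|f\|_w\le\|f\|$. If $|f|\le\nu$, each $U^k$ or $\square_\ell$ norm of $f$ is at most that of $\nu$, directly from the definitions.

### Previous results

The main result of Dodos and Kanellopoulos is the following.

**Theorem** ([DK, Propositions 2.1 and 3.1]). *Let $0<\eta\le1$ and $|f|\le\nu$. Assume $\|\nu-1\|_{U^{2s}}\le\eta$ in the additive setting, or $\|\nu-1\|_{\square_4}\le\eta$ in the box setting. If $\|f\|_w\le\eta$, then $\|f\|=o_{\eta\to0;s}(1)$.*

They deduce a bounded model for $f$ [DK, Corollaries 4.4 and 4.5] and a relative inverse theorem [DK, Theorem 5.1], which refines [GT2, Proposition 10.1]. Earlier forms of the equivalence, under linear forms conditions, are due to Conlon, Fox and Zhao [CFZ] and Tao and Ziegler [TZ]. Tao and Teräväinen [TT, §8] and Teräväinen and Wang [TW, §2] later gave direct, quantitative proofs of the relative inverse theorem, still under the $U^{2s}$ hypothesis.

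All the proofs I know use the *densification* method of [CFZ]. The copies of $f$ in $\Lambda$ are replaced by bounded functions one at a time. Each replacement involves a dual function $G$, and rests on two estimates:

1. $\nu-1$ is almost orthogonal to $G^2$.
2. The corresponding dual function $\mathcal N\ge|G|$ built from $\nu$ is concentrated near $1$, so that $G$ can be truncated.

In [DK], the second estimate requires first and second moment asymptotics for $\mathcal N$ on arbitrary sets, which are proved by telescoping. In Shao's recent formulation of densification for progressions [Sh, Lemma 2.2], the two estimates appear as two separate hypotheses.

### What is new

**For uniformity norms, the second estimate is unnecessary.** The first holds because $G^2$ is almost orthogonal to *every* function of small uniformity norm. The indicator of a small set is such a function, so the same bound already controls the tail of $G^2$. The function $\mathcal N$, its moments and the telescoping argument all drop out of the proof.

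To state the result, define two norms and an exponent as follows.

| setting | $\Vert\cdot\Vert_A$ | $\Vert\cdot\Vert_B$ | $p$ |
|---|---|---|---|
| additive | $U^s$ | $U^{s+1}$ | $2^s$ |
| box | $\square_4$ | $\square_4$ | $4^s$ |

Our hypothesis, with $0<\eta\le1\le K$, is
$$|f|\le\nu,\qquad \|\nu-1\|_A\le\eta,\qquad \|f\|_B\le K. \tag{H}$$

**Theorem 1.** *If (H) holds and $\|f\|_w\le\eta$, then $\|f\|\ll_{s,K}\eta^{c}$, where $c=c(s)>0$.*

Since $s+1\le 2s$, the hypotheses of [DK] imply (H) with $K=2$. So Theorem 1 contains their theorem in both settings, and is stronger in the additive one.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 derive the two applications in [DK] under (H). Section 5, which is not needed for any of these results, shows that the $U^{s+1}$ bound cannot be dropped.

## 2. Proof of Theorem 1

The *dual function* of $(f_\omega)_{\omega\ne v}$ at the vertex $v$ is
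$$G(x)=\mathbb E_{h\in H}\prod_{\omega\ne v}f_\omega\big(x+(\omega-v)\cdot h\big).$$
Thus $\langle u,G\rangle$ is the value of $\Lambda$ with $u$ placed at $v$.

**Lemma 2.** *For every function $u$,* $\ |\langle u,G^2\rangle|\le\|u\|_A\prod_{\omega\ne v}\|f_\omega\|_B^2$.

*Proof.* Changing the signs of some $h_i$ and relabelling the inputs, we may assume $v=0$.

*Box setting* (the argument of [DK, Fact 3.2]). The cubes $\{1,2\}^s$ and $\{1,3\}^s$ in $[4]^s$ share one vertex. Put $u$ there, a copy of $(f_\omega)_{\omega\neq0}$ on the rest of each cube, and $1$ elsewhere. The resulting average is $\langle u,G^2\rangle$. Apply GCS.

*Additive setting.* Write $\Delta_tg(x)=g(x)g(x+t)$. As in [GT1, Lemma 6.3], parametrize the two copies of $G$ by $h$ and $h+k$:
$$G(x)^2=\mathbb E_{k\in H}\,\mathbb E_{h\in H}\prod_{\omega\ne0}(\Delta_{\omega\cdot k}f_\omega)(x+\omega\cdot h). \tag{1}$$
By GCS, $|\langle u,G^2\rangle|\le\|u\|_{U^s}\,\mathbb E_k\prod_{\omega\ne0}\|\Delta_{\omega\cdot k}f_\omega\|_{U^s}$. Each $\omega\cdot k$ is uniform on $Z$, and $\mathbb E_t\|\Delta_tg\|_{U^s}^m=\|g\|_{U^{s+1}}^{2m}$. Hölder's inequality finishes the proof. ∎

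*Proof of Theorem 1.* List the vertices as $v_0=0,v_1,\dots,v_{m-1}$. Let $a_j$ be the maximum of $\Lambda$ with $f$ at $v_0,\dots,v_j$ and 1-bounded functions elsewhere. Then $a_0=\|f\|_w\le\eta$ and $a_{m-1}=\|f\|^m$.

Take inputs attaining $a_{j+1}$, and let $G$ be their dual function at $v_{j+1}$, so that $a_{j+1}=\langle f,G\rangle$. Placing $\operatorname{sgn}G$ at that vertex shows that $\mathbb E|G|\le a_j$. Hence $S=\{|G|>1\}$ has density at most $a_j$. Keeping just one of the $p$ factors in the definition of $\|1_S\|_A^p$ gives $\|1_S\|_A\le a_j^{1/p}$.

Since $G^2\le|G|$ outside $S$, we have pointwise
$$\boxed{\ \nu G^2\le|G|+(\nu-1+1_S)\,G^2.\ }$$
By Cauchy–Schwarz, the bound $\mathbb E\nu\le2$, and Lemma 2 with $u=\nu-1+1_S$,
$$a_{j+1}^2\le(\mathbb E\nu)(\mathbb E\nu G^2)\le 2a_j+2K^{2m}\big(\eta+a_j^{1/p}\big).$$
By induction $a_j\ll_{s,K}\eta^{(2p)^{-j}}$. Take $j=m-1$. ∎

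## 3. The relative inverse theorem

An $(s-1)$-step nilmanifold is a quotient $X=L/\Gamma$ of a connected, simply connected, $(s-1)$-step nilpotent Lie group by a discrete cocompact subgroup. We equip it with a smooth Riemannian metric. The *nil-class* determined by $X$ and $M>0$ is the set of all sequences $n\mapsto F(g^nx)$ on $\mathbb Z$, where $g\in L$, $x\in X$, and $F:X\to[-1,1]$ is $M$-Lipschitz.

A nil-class is closed under shifts and negation. Products of members of two given nil-classes lie in a third, defined on the product nilmanifold.

For $Q>2N$, regard $[N]$ as a subset of $\mathbb Z_Q$ and set
$$\|f\|_{U^s[N]}=\|f1_{[N]}\|_{U^s(\mathbb Z_Q)}\big/\|1_{[N]}\|_{U^s(\mathbb Z_Q)}.$$
This does not depend on $Q$, and the denominator lies between $N/Q$ and $1$. The result to be transferred is the following, in the form quoted in [DK].

**Inverse theorem** (Green, Tao and Ziegler [GTZ]). *For every $s\ge2$ and $\gamma>0$ there are a nil-class $\mathcal C$ and $c>0$ with the following property. For every $N$ and every 1-bounded $g$ with $\|g\|_{U^s[N]}\ge\gamma$, some $\phi\in\mathcal C$ satisfies $\mathbb E_{n\in[N]}g(n)\phi(n)\ge c$.*

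**Theorem 3.** *For every $s\ge2$, $C\ge20$, $K\ge1$ and $\delta>0$ there are $\eta,c>0$ and a nil-class $\mathcal C$ with the following property. Let $Q\in[CN,2CN]$ be an integer. Suppose that $f:[N]\to\mathbb R$, extended by zero to $\mathbb Z_Q$, satisfies (H), and that $\|f\|_{U^s[N]}\ge\delta$. Then $\mathbb E_{n\in[N]}f(n)\phi(n)\ge c$ for some $\phi\in\mathcal C$.*

This contains [DK, Theorem 5.1]. Following [TT], we replace inputs of $\Lambda$ by nilsequences. This avoids both the dense model theorem and the dual-norm estimate for nilsequences [GT2, Proposition 11.2] used in [DK]. Unlike [TT] and [TW], we need not truncate: after Theorem 1, every dual function that arises is bounded by $2$.

We first move the bounded inverse theorem to $\mathbb Z_Q$.

**Lemma 4.** *For every $s\ge2$ and $\gamma>0$ there are a nil-class $\mathcal C$ and $c>0$ with the following property. Let $Q\ge20N$, and let $g$ be 1-bounded with $\|g\|_{U^s(\mathbb Z_Q)}\ge\gamma$. Then $\langle g,\psi\rangle\ge c$ for some 1-bounded $\psi$ on $\mathbb Z_Q$, every translate of which agrees on $[N]$ with a member of $\mathcal C$.*

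*Proof.* The eight functions $\max\{0,1-8\operatorname{dist}_{\mathbb R/\mathbb Z}(n/Q,j/8)\}$, $0\le j<8$, sum to $1$. So one of them, $\chi$, satisfies $\|\chi g\|_{U^s(\mathbb Z_Q)}\ge\gamma/8$. Translating $g$ and $\chi$, we may assume that $\chi$ is supported in $[R]$, where $R=\lceil Q/4\rceil<Q/2$.

Then $\|\chi g\|_{U^s[R]}\ge\gamma/8$. The inverse theorem gives $\phi$ in a fixed nil-class with $\mathbb E_{[R]}\,g\chi\phi\ge c_0(s,\gamma)>0$. Let $\psi$ be the $Q$-periodic function equal to $\chi\phi$ on $[Q]$. Then $\langle g,\psi\rangle\ge c_0/4$.

An interval of $N$ integers meets at most one block $kQ+[R]$. So for some $k$ we have $\psi(n)=\chi(n)\phi(n-kQ)$ throughout that interval. Since $\chi(n)$ is an $8$-Lipschitz function of $n/Q\in\mathbb R/\mathbb Z$, this sequence and its shifts lie in a fixed nil-class, on the product of the previous nilmanifold with $\mathbb R/\mathbb Z$. ∎

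*Proof of Theorem 3.* We have $\|f\|_{U^s(\mathbb Z_Q)}\ge\delta/(2C)$. For $\eta$ small enough in terms of $s,C,K,\delta$, Theorem 1 therefore gives $\|f\|_w>\eta$.

Suppose that $\Lambda\ge\gamma>0$ with $f$ at $0$ and 1-bounded functions elsewhere. Let $G$ be the dual function at a vertex $v\ne0$. Then
$$|G(x)|\le\mathbb E_h|f(x-v\cdot h)|\le\mathbb E\nu\le2.$$
Also, by GCS with $G$ placed at $v$,
$$\gamma^2\le(\mathbb E|G|)^2\le\langle G,G\rangle\le\|f\|_{U^s}\|G\|_{U^s}\le2\|G\|_{U^s}.$$
Apply Lemma 4 to $G/2$, and replace the input at $v$ by the resulting function $\psi_v$. Now $\Lambda\ge\gamma'$, where $\gamma'>0$ depends only on $s$ and $\gamma$.

Starting from $\gamma=\eta$, do this once at each $v\ne0$. For some $h$ we then have
$$\mathbb E_{x\in\mathbb Z_Q}\,f(x)\prod_{v\ne0}\psi_v(x+v\cdot h)\ge c(s,\eta)>0.$$
The function $f$ is supported on $[N]$. There the product agrees with a member of a nil-class depending only on $s$ and $\eta$. ∎

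## 4. Bounded models

**Theorem 5.** *In either setting, if (H) holds, then some 1-bounded $g$ satisfies $\|f-g\|=o_{\eta\to0;s,K}(1)$. If $f\ge0$, we may take $g\ge0$.*

This contains [DK, Corollaries 4.4 and 4.5]. The deduction is the usual dense model argument [Go, RTTV, Zh], included for completeness.

*Proof.* Let $\mathcal D$ be the convex hull of the dual functions at $0$ of 1-bounded inputs. It is compact and symmetric, contains $1$, and consists of 1-bounded functions. Also $\|u\|_w=\max_{D\in\mathcal D}\langle u,D\rangle$. The substitution in (1), applied to two different families of inputs, shows in either setting that $\mathcal D$ is closed under products.

If $f\ge0$, let $I=[0,1]$ and $\rho(t)=\max(t,0)$. Otherwise let $I=[-1,1]$ and $\rho(t)=|t|$. By the minimax theorem,
$$\min_{g:Z\to I}\|f-g\|_w=\max_{D\in\mathcal D}\big(\langle f,D\rangle-\mathbb E\rho(D)\big)\le\max_{D\in\mathcal D}\langle\nu-1,\rho(D)\rangle.$$
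Approximate $\rho$ within $\varepsilon$ on $[-1,1]$ by a polynomial. Since $D^k\in\mathcal D$ for all $k\geq0$, $\|\nu-1\|_w\le\eta$ and $\mathbb E|\nu-1|\le3$, the right side is at most $3\varepsilon+O_\varepsilon(\eta)$. So some $g:Z\to I$ satisfies
$$\|f-g\|_w=o_{\eta\to0}(1). \tag{2}$$
Apply Theorem 1 to $(f-g)/2$, with majorant $(\nu+1)/2$. ∎

A 1-bounded $g$ satisfies $\|g\|^m\le\|g\|_w$. Hence Theorem 5 gives, under (H),
$$\|f\|\le\|f\|_w^{1/m}+o_{\eta\to0;s,K}(1).$$
This also covers the quantitative remark following Proposition 2.1 of [DK], where the exponent is $1/(m2^{m-1})$.

## 5. The $U^s$ hypothesis alone is not enough

Theorems 1 and 5 apply whenever $\|\nu-1\|_{U^{s+1}}\le\eta$. The order $s+1$ cannot be lowered.

**Proposition 6.** *For every $s\ge2$ and $\varepsilon>0$ there are a finite abelian group and functions $|f|\le\nu$ on it such that $\|\nu-1\|_{U^s}\le\varepsilon$, but $\|f-g\|_{U^s}\ge1-\varepsilon$ for every 1-bounded $g$.*

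So Theorem 5 fails without the bound on $\|f\|_{U^{s+1}}$. The proof of (2) did not use that bound, so the functions $(f-g)/2$ show that Theorem 1 fails without it too.

*Proof.* **Step 1: a Fourier example.** Let $q$ be a large prime, $\lambda$ the Legendre symbol, and $e(t)=\exp(2\pi it/q)$. Put $k=m/2$. Let $W$ be the group of symmetric $k\times k$ matrices over $\mathbb F_q$, with the pairing $\xi\cdot w=\operatorname{tr}(\xi w)$. For uniform $a\in\mathbb F_q^\times$ and $z\in\mathbb F_q^k$, put
$$\nu_*(w)=|W|\,\mathbb E_{a,z}1_{azz^T=w},\qquad f_*(w)=|W|\,\mathbb E_{a,z}\lambda(a)1_{azz^T=w}.$$
Then $|f_*|\le\nu_*$ and $\mathbb E\nu_*=1$.

If $\xi$ has rank $r$, diagonalizing it and evaluating Gauss sums gives $\mathbb E_ze(-az^T\xi z)=\lambda(a)^r\theta_\xi$, with $|\theta_\xi|=q^{-r/2}$. Therefore
$$|\widehat{\nu_*}(\xi)|=q^{-r/2}1_{r\text{ even}},\qquad|\widehat{f_*}(\xi)|=q^{-r/2}1_{r\text{ odd}}.$$
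There are $q^k-1$ matrices of rank one in $W$. There are $O_k(q^{kr-r(r-1)/2})$ of rank $r$, as one sees by choosing the kernel and then a form on the quotient. Hence
$$\sum_{\xi\ne0}|\widehat{\nu_*}|^m=O_s(1/q),\qquad\sum_\xi|\widehat{f_*}|^m=1+O_s(1/q),\qquad\sum_\xi|\widehat{f_*}|^{2m-2}=O_s(1/q). \tag{3}$$

**Step 2: turning these sums into $U^s$ norms.** Let $Y=\mathbb F_q^{s-2}\times W$ and define $P:Y\to W$ by $P(t,w)=t_1\cdots t_{s-2}w$. On $Z=Y^n$, put $P_n(y_1,\dots,y_n)=\sum_iP(y_i)$.

For a cube $y_\omega=y+\omega\cdot h$ in $Y$, the map $\omega\mapsto P(y_\omega)$ is a polynomial of degree less than $s$. Every monomial $w\prod_{i\in J}\omega_i$ with $w\in W$ and $J\subsetneq[s]$ arises in this way. So the phase $\Phi=\sum_\omega\xi_\omega\cdot P(y_\omega)$ vanishes on all cubes exactly when $\sum_{\omega\ge\sigma}\xi_\omega=0$ for every vertex $\sigma\ne(1,\dots,1)$. By downward induction on $\sigma$, this is equivalent to
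$$\xi_\omega=(-1)^{|\omega|}\xi_0\quad\text{for all }\omega. \tag{4}$$
If (4) fails, then $\Phi$ is nonconstant, because it vanishes on the zero cube. In that case $|\mathbb E\,e(\Phi)|<1$.

For real $\phi$ on $W$, Fourier expansion now gives, as $n\to\infty$,
$$\|\phi\circ P_n\|_{U^s}^m=\sum_{(\xi_\omega)}\big(\mathbb E\,e(\Phi)\big)^n\prod_\omega\widehat\phi(\xi_\omega)\longrightarrow\sum_\xi|\widehat\phi(\xi)|^m. \tag{5}$$

Put $\nu=\nu_*\circ P_n$ and $f=f_*\circ P_n$. Let $G$ be the dual function at $0$ with all inputs equal to $f$. The same expansion of $\mathbb EG^2$ involves two cubes with $y_0=y_0'$, and the phases
$$\sum_{\omega\ne0}\big(\xi_\omega\cdot P(y_\omega)+\xi'_\omega\cdot P(y'_\omega)\big).$$
Collapse each cube to a point in turn and use (4). This shows that such a phase vanishes identically exactly when $\xi_\omega=-\xi'_\omega=(-1)^{|\omega|}\xi$ for some $\xi$. Therefore
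$$\mathbb EG^2\longrightarrow\sum_\xi|\widehat{f_*}(\xi)|^{2m-2}. \tag{6}$$

**Step 3: conclusion.** Take $q$ large and then $n$ large. By (3), (5) and (6), both $\|\nu-1\|_{U^s}$ and $\mathbb EG^2$ are arbitrarily small, while $\|f\|_{U^s}$ is arbitrarily close to $1$. For every 1-bounded $g$, GCS gives
$$\|f-g\|_{U^s}\,\|f\|_{U^s}^{m-1}\ge\langle f-g,G\rangle\ge\|f\|_{U^s}^m-(\mathbb EG^2)^{1/2},$$
and the proposition follows. ∎
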